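\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\V}{\mathcal V}\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\HM}{\mathit{HM}}
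\newcommand{\HMt}{\check{\HM}}\newcommand{\HMf}{\widehat{\HM}}
\newcommand{\HMb}{\overline{\HM}}\newcommand{\HMa}{\overrightarrow{\HM}}
\DeclareMathOperator{\TMF}{TMF}\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title[Exotic smooth structures via topological modular forms]{Exotic smooth structures via topological modular forms: a (3+1)-dimensional TQFT across the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov, Krushkal, Meier and Pei constructed invariants of $3$- and $4$-manifolds over $\TMF$ which depend only on linking and intersection forms. We show that for rational homology spheres the $q$-expansion of their theory is the reducible part of monopole Floer homology, and we use the rest of Floer homology to extend the theory across the cusp. The result is a functor, up to sign, on all cobordisms with $b_1=0$ between rational homology spheres. It takes values in graded modules over a ring which agrees with $\pi_*\Tmf$ after inverting $6$. It sends $S^2\times S^2$ to $\eta$ and the K3 surface to a generator of $\pi_{-29}\Tmf[\frac16]$, and it distinguishes infinitely many smooth structures on K3. There is no restriction on $b^+$, because Seiberg--Witten wall-crossing is cancelled by mock modular forms.
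\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Six-dimensional superconformal field theories are expected to produce invariants of smooth $4$-manifolds with values in topological modular forms \cite{GPPV}. Gukov, Krushkal, Meier and Pei \cite{GKMP} gave the first mathematical construction in this direction. It attaches $\TMF$-modules to $3$-manifolds and module maps to suitable cobordisms, and we denote it by $\ZZ^{\TMF}$. As its authors point out, it sees only homological data. The goal of their program is a TQFT of this kind which sees smooth structures, and in which $S^2\times S^2$ has a nonzero nilpotent value.

In this paper we construct such a theory on the category of rational homology spheres, with values in graded modules. The theory $\ZZ^{\TMF}$ lives on the moduli stack $\M$ of smooth elliptic curves. Our main observation is that gauge theory extends it to the compactification $\Mb$, and that the extension depends on the smooth structure.

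\subsection{Manifold invariants}
Let $\Tmf$ be the version of topological modular forms attached to $\Mb$. Our ground ring $R$ consists of the two lowest lines of its descent spectral sequence:
\[R_{2k}=H^0(\Mb;\omega^k),\qquad R_{2k-1}=H^1(\Mb;\omega^k).\]
The product of two odd elements is zero. There is a ring homomorphism $\pi_*\Tmf\to R$, which is an isomorphism after inverting $6$. The images of the Hopf maps $\eta$ and $\nu$ generate $R_1\cong\Z/2$ and $R_3\cong\Z/12$.

Let $\mathrm{Cob}_\Q$ be the category of oriented rational homology $3$-spheres and smooth, connected, oriented cobordisms with $b_1=0$.

\begin{thmletter}\label{thmA}
There is a functor $\ZZ$ from $\mathrm{Cob}_\Q$ to the category of graded $R$-modules and homogeneous maps up to sign, with the following properties.
\begin{enumerate}
\item $\ZZ(S^3)=R$, and $\ZZ(W)$ has degree $3b^+(W)-2b^-(W)$. Hence a closed $4$-manifold $X$ with $b_1=0$ has an invariant $\pm\ZZ(X)\in R_{3b^+-2b^-}$, which is multiplicative under connected sum.
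\item For every cobordism $W$ in $\mathrm{Cob}_\Q$ on which $\ZZ^{\TMF}$ is defined, the map $\ZZ(W)[\frac16,\Delta^{-1}]$ is isomorphic to the map $\pi_*\ZZ^{\TMF}(W)[\frac16]$.
\item $\ZZ(S^2\times S^2)=\eta$, the class $\ZZ(\CP^2)$ generates $R_3$, and $\ZZ(\overline{\CP}{}^2)=0$.
\item $\ZZ(K3)$ generates $\pi_{-29}\Tmf[\frac16]\cong\Z[\frac16]$. For odd $p\geq1$, the logarithmic transform $E(2)_p$, which is homeomorphic to K3, satisfies
\[\ZZ(E(2)_p)=\pm p\cdot\ZZ(K3).\]
\end{enumerate}
\end{thmletter}

The theorem has the following limits. We do not lift $\ZZ$ to module spectra, and we do not treat $3$-manifolds that are disconnected or have $b_1>0$. In particular we do not prove \cite[Conjecture 7.13]{GKMP}, which concerns the homological theory. We do not derive $\ZZ$ from a six-dimensional theory, and its values on closed manifolds are determined by Seiberg--Witten invariants and homological data. Some change of the ground ring at the prime $2$ is unavoidable, since $2\ZZ(K3)$ lifts to $\pi_{-29}\Tmf$ and $\ZZ(K3)$ does not (Remark~\ref{rem:two}).

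\subsection{Modularity of Floer homology}
Monopole Floer homology \cite{KM} consists of three $\Z[[U]]$-modules $\HMt$, $\HMf$ and $\HMb$, the last of which counts reducible solutions. Theorem~\ref{thmA} rests on the following result, whose precise form is given by Propositions~\ref{prop:bundle}, \ref{prop:theta} and~\ref{prop:mock} together with Lemma~\ref{lem:normalized}.

\begin{thmletter}\label{thmB}
Let $W\colon Y_0\to Y_1$ be a morphism of $\mathrm{Cob}_\Q$.
\begin{enumerate}
\item For every rational homology sphere $Y$ there is a vector bundle $\V_Y$ on $\M$, defined over $\Z$, whose sections over the Tate curve form $\HMb(Y)$, with $q$ acting as $U$.
\item If $b^+(W)=0$, a normalized signed sum of the maps $\HMb(W,s)$ over all spin$^c$ structures is the $q$-expansion of a bundle map $\V_{Y_0}\to\V_{Y_1}\otimes\omega^{-b^-(W)}$.
\item If $b^+(W)=1$, each rational direction $h$ in the forward positive cone determines a matrix $M_h$ of mixed mock modular forms which is modular modulo $\Z$. Up to modular forms, $M_h-M_{h'}$ is the total Seiberg--Witten wall-crossing term between $h$ and $h'$.
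\end{enumerate}
\end{thmletter}

By (1), $\HMf(Y)$ can be glued to $\V_Y$ along a punctured neighbourhood of the cusp, and $\ZZ(Y)$ is the cohomology of the result in degrees $0$ and $1$. Elements of $\HMt(Y)$ play the role of principal parts at the cusp. Since $\Mb$ is proper, a principal part need not come from a modular form, and it then gives a nonzero class in $H^1$. This is how the Seiberg--Witten invariant of K3 appears in $\Tmf$, although it disappears in $\TMF$.

\subsection{Earlier work}
The modules and classes of \cite{GKMP} were studied further in \cite{Li,LS}. In particular, Li and Sun \cite{LS} show, under hypotheses on the derived Looijenga bundles, that $\ZZ^{\TMF}(S^2\times S^2)=\eta$ and $\ZZ^{\TMF}(K3)=0$. In Floer homology itself, the cobordism maps of a closed manifold with $b^+>0$ vanish, and the Seiberg--Witten invariant is a secondary quantity \cite{KM}. The Bauer--Furuta invariants \cite{BF} satisfy gluing laws along rational homology spheres \cite{Man} and detect smooth structures, with values in equivariant stable homotopy theory. We know of no earlier functor with values in modular forms that detects smooth structures.

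Several of our ingredients have precedents. Theta series entered the Seiberg--Witten theory of definite manifolds through Elkies' theorem \cite{El}; see also \cite{Fr,OS}. Lekili and Perutz \cite{LP} identified the variable that counts intersections with a basepoint in the Fukaya category of a torus with the parameter of the Tate curve. Indefinite theta functions describe the wall-crossing of Donaldson invariants \cite{GZ,MW}. Their completions, and those of Appell--Lerch sums, are due to Zwegers \cite{Zw}. Odd-degree classes in topological modular forms were described by $q$-series in \cite{BN} and related to mock modular forms in \cite{GJ}. The signs in our sums are those of Witten's formula for Donaldson invariants \cite{Wi}, for a bundle with the same $w_2$ as the manifold.

\subsection{Guide to the paper}
Section~\ref{sec:background} describes $H^1$ in terms of $q$-series. Section~\ref{sec:bundles} constructs the vector bundles, and Section~\ref{sec:theta} attaches modular and mock modular forms to cobordisms. Section~\ref{sec:floer} collects what we need from gauge theory. The functor is constructed in Section~\ref{sec:functor}, evaluated in Section~\ref{sec:examples}, and compared with $\ZZ^{\TMF}$ in Section~\ref{sec:comparison}. The appendix treats chambers and signs in Floer homology.

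\section{Background on modular forms}\label{sec:background}

We write $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$, $y=\operatorname{Im}\tau$ and $K=\Z((q))$. We put $P=\prod_{n\geq1}(1-q^n)$ and $\Delta^{1/8}=q^{1/8}P^3$, so that $\Delta^{1/8}(-1/\tau)=(-i\tau)^{3/2}\Delta^{1/8}(\tau)$. Modular forms are allowed to have a pole at the cusp. For the descent spectral sequence $H^s(\Mb;\omega^k)\Rightarrow\pi_{2k-s}\Tmf$, and the facts about $R$ stated above, see \cite{Kon}.

The Tate curve identifies the completion of $\Mb$ at the cusp with the quotient stack of $\operatorname{Spf}\Z[[q]]$ by the trivial action of $\{\pm1\}$, and it gives a generator $u$ of $\omega$ there \cite{DR}. For a vector bundle $\V$ on $\M$, let $\V_K$ be its module of sections over the Tate curve. The automorphism $-1$ induces an involution $\iota$ of $\V_K$, and $\iota u=-u$.

The \emph{$q$-expansion principle} says that $H^0(\M;\V\otimes G)\to\V_K\otimes G$ is injective for every abelian group $G$. It reduces to the cases $G=\Z$ and $G=\Z/p$, where it holds because the fibres of $\M$ over $\Z$ are integral and the Tate curve maps to their generic points. Consequently, a section of $\V$ over $\C$ whose expansion lies in $\V_K$ or in $\V_K\otimes\Q$ is defined over $\Z$ or over $\Q$, respectively.

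\begin{defi}
A series $m\in\V_K\otimes\Q$ is \emph{modular modulo $\Z$} if its image in $\V_K\otimes\Q/\Z$ is the expansion of a section of $\V\otimes\Q/\Z$. We denote the group of such series by $\A(\V)$.
\end{defi}

This group is functorial in $\V$ and contains $\V_K$ and $H^0(\M;\V)_\Q$. Since global sections are invariant, $(1-\iota)\A(\V)\subset\V_K$.

\begin{lemma}\label{lem:H1}
There are natural isomorphisms
\[H^1(\M;\V)\cong\frac{\A(\V)}{\V_K+H^0(\M;\V)_\Q},\qquad
H^1(\Mb;\omega^k)\cong\frac{\bigl(\A(\omega^k)/\Z[[q]]u^k\bigr)^\iota}{H^0(\M;\omega^k)_\Q}.\]
\end{lemma}
\begin{proof}
Quasi-coherent sheaves on $\M[\frac16]$ have no higher cohomology. The first isomorphism is therefore the Bockstein of $\V\to\V\otimes\Q\to\V\otimes\Q/\Z$.

For the second, let $\mathcal G$ be the pushforward of $\omega^k\otimes\Q$ from $\M$ to $\Mb$. It is acyclic, so $H^1(\Mb;\omega^k)=H^0(\mathcal G/\omega^k)/H^0(\mathcal G)$. By formal gluing, a section of $\mathcal G/\omega^k$ consists of a section of $\omega^k\otimes\Q/\Z$ on $\M$ and an invariant element of $(K\otimes\Q)u^k/\Z[[q]]u^k$ which agree in $Ku^k\otimes\Q/\Z$.
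\end{proof}

\section{Vector bundles from Looijenga line bundles}\label{sec:bundles}

\subsection{The complex picture}
A \emph{marked lattice} is a nondegenerate integral lattice $\Lambda$ with a vector $w\in\Lambda$ such that $(w,v)\equiv(v,v)\bmod2$ for all $v\in\Lambda$. The group $D=\Lambda^*/\Lambda$ carries the quadratic form $Q(x)=\frac12((x,x)+(w,x))\in\Q/\Z$. By the Gauss sum formula of van der Blij and Milgram, $(D,Q)$ determines
\[\beta=\sign\Lambda-(w,w)\in\Z/8.\]
Put $\delta=Q-\beta/8$, and define operators on $\C[D]$ by
\[\rho(T)[\mu]=\ee(\delta(\mu))[\mu],\qquad
\rho(S)[\mu]=i^\beta|D|^{-1/2}\sum_{\mu'\in D}\ee(-(\mu,\mu'))[\mu'].\]
These are unitary, and they are complex conjugated when $Q$ is replaced by $-Q$.

For a Schwartz function $f$ on $\Lambda\otimes\R$, let $\hat f(x')=\int f(x)\ee(-(x,x'))\,dx$ with the self-dual measure, and put
\[\theta_\Lambda(f)=\sum_{x\in\Lambda^*}(-1)^{(w,x)}f(x+\tfrac w2)\,[x]\in\C[D].\]
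As $f$ varies, these vectors span $\C[D]$. Poisson summation for the function $\ee(\frac12(w,x))f(x)$ over the cosets $\mu+\frac w2+\Lambda$ gives
\begin{equation}\label{eq:poisson}
\theta_\Lambda(\hat f)=i^{-\sign\Lambda}\rho(S)\theta_\Lambda(f).
\end{equation}

Suppose that $\Lambda$ is positive definite of rank $n$. For $z\in\Lambda\otimes\C$, let $\theta_\mu(\tau,z)$ be the components of $\theta_\Lambda(f)$ for $f(x)=q^{(x,x)/2}\ee((x,z))$. They form a basis of the entire functions satisfying
\begin{equation}\label{eq:elliptic}
\varphi(z+\tau v+v')=(-1)^{(v,v)+(v',v')}q^{-(v,v)/2}\ee(-(v,z))\varphi(z)
\end{equation}
for $v,v'\in\Lambda$. By \eqref{eq:poisson}, the vector $(\Delta^{-n/8}\theta_\mu)_\mu$ transforms as a Jacobi form of weight $-n$ and type $\rho$. In particular, $\rho$ is a representation of $\mathrm{SL}_2(\Z)$.

\subsection{The integral structure}
Let $\mathcal E$ be the universal elliptic curve with zero section $e$, and let $\pi\colon\mathcal E\otimes\Lambda\to\M$ be the projection. Write the form on $\Lambda$ as $\sum a_i\ell_i^2$ with $a_i\in\Z$ and nonzero $\ell_i\in\Lambda^*$. The integral Looijenga line bundle of \cite[Section 4]{GKMP} is
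\[\LL_\Lambda=\bigotimes_i\ell_i^*(\mathcal O(e)\otimes\omega)^{a_i}.\]
With $\zeta=\ee(z)$, consider the Jacobi form of weight $-1$
\[\vartheta(z)=(\zeta^{1/2}-\zeta^{-1/2})P^{-2}\prod_{n\geq1}(1-q^n\zeta)(1-q^n\zeta^{-1}).\]
Over $\C$, multiplication by $\prod\vartheta(\ell_i(z))^{a_i}$ identifies the sections of $\LL_\Lambda$ with the solutions of \eqref{eq:elliptic}.

\begin{prop}\label{prop:bundle}
Let $\Lambda$ be positive definite of rank $n$. The complexification of the vector bundle $\V=(\pi_*\LL_\Lambda)^\vee\otimes\omega^n$ is the bundle defined by $\rho$, and under this identification
\[\V_K=\bigoplus_{\mu\in D}q^{\delta(\mu)}K\,[\mu],\qquad \iota[\mu]=(-1)^\beta[-\mu].\]
\end{prop}
\begin{proof}
The line bundle $\LL_\Lambda$ is relatively ample, so $\pi_*\LL_\Lambda$ is locally free of rank $|D|$ and commutes with base change. Writing a section as $\sum_\mu\varphi_\mu\Delta^{-n/8}\theta_\mu$ gives the statement over $\C$. The formula for $\iota$ is that for $\rho(S)^2$.

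Tate's formulas \cite[V.3]{Sil} define a point of the Tate curve over $\Z[\zeta^{\pm1}]((q))$, multiplicatively in $\zeta$, at which the divisor $e$ has the equation $\zeta^{1/2}\vartheta$. Hence each element of $(\pi_*\LL_\Lambda)_K$ has a Fourier expansion in $\ee(\frac12(w,z))\,\Z[\Lambda^*]((q))$. This expansion satisfies \eqref{eq:elliptic}: by base change it suffices to check this for sections over the subring of series that converge for $0<|q|<1$, where it is the analytic identity. We obtain a map of projective $K$-modules of equal rank,
\[(\pi_*\LL_\Lambda)_K\to\bigoplus_\mu q^{-\delta(\mu)}K,\qquad\varphi\mapsto(\varphi_\mu).\]
It remains to show that this map is injective modulo every maximal ideal $\mathfrak m$ of $K$.

The ring $\Z[[q]]/(\mathfrak m\cap\Z[[q]])$ is a $q$-adically complete domain of dimension one, and hence local. So $L=K/\mathfrak m$ is a complete discretely valued field with $0<|q|<1$. Fourier expansions converge at the points of $\mathcal O_L^\times\otimes\Lambda$. These points are Zariski dense in the fibre of $\mathcal E\otimes\Lambda$ over $L$, because the infinite group $\mathcal O_L^\times$ injects into the Tate curve. A section whose $\varphi_\mu$ all vanish modulo $\mathfrak m$ therefore vanishes on this fibre.
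\end{proof}

GAGA on $\Mb_\C$ and the $q$-expansion principle now give the following.

\begin{cor}\label{cor:integral}
A modular form with integer Fourier coefficients, whose type is a tensor product of the representations $\rho$ and their duals, is a section over $\Z$ of the corresponding vector bundle.
\end{cor}

Applying this to identity matrices, we see that $\V$ depends only on $(D,Q)$. Every nondegenerate finite quadratic form comes from a positive definite even lattice \cite[Corollary 1.10.2]{Nik}. Thus $\V$ is defined for all $(D,Q)$, and changing the sign of $Q$ dualizes it.

\section{Theta functions of cobordisms}\label{sec:theta}

\emph{\textbf{Convention.} From now on, each rational homology sphere is equipped with a spin structure, and $W\colon Y_0\to Y_1$ is a morphism of $\mathrm{Cob}_\Q$. The spin structures need not extend over $W$. We write $\sigma=b^+-b^-$ and $k(W)=2b^+-b^-$.}

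\subsection{Sums over spin$^c$ structures}
The spin structure identifies the spin$^c$ structures on $Y$ with $D_Y=H^2(Y;\Z)$, and conjugation $s\mapsto\bar s$ with negation. Let $X$ be a simply connected filling of $Y$, and let $\Lambda=H^2(X,Y)$ with \emph{minus} the intersection form. Extend the spin structure to a spin$^c$ structure on $X$. Its relative first Chern class is a marking of $\Lambda$. The discriminant group is $D_Y$, and
\[\delta(s|_Y)\equiv-\tfrac18\bigl(c_1(s)^2-\sigma(X)\bigr)\pmod1\]
for all spin$^c$ structures $s$ on $X$. The right side is independent of the filling, and hence so is $Q=\delta-\delta(0)$. We write $\rho_Y$, $\beta_Y$ and $\V_Y$ for the associated objects.

Let $w_2\in H^2(W,\partial W;\Z/2)$ be the obstruction to extending the spin structures over $W$. Choose signs $\varepsilon(s)=\pm1$, for the spin$^c$ structures $s$ on $W$, such that
\[\varepsilon(s+x)=(-1)^{x\cdot w_2}\varepsilon(s),\qquad x\in H^2(W;\Z).\]
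There are two choices, and they are opposite. Since $H^1(Y;\Z)=0$, a spin$^c$ structure on a composite cobordism is the same as a pair of structures that agree in the middle. The product of the two signs is a valid choice for the composite.

Let $s_0,s_1$ be the restrictions of $s$ to the ends, and let $I_s\colon\C[D_{Y_0}]\to\C[D_{Y_1}]$ be the matrix unit $[s_0]\mapsto[s_1]$. Give $H^2(W;\R)$ the form $(x,x')=-x\cdot x'$. For a Schwartz function $f$ on this space, put
\[\Theta_W(f)=\sum_s\varepsilon(s)f(\tfrac12c_1(s))\,I_s.\]

\begin{lemma}\label{lem:fourier}
We have $\varepsilon(\bar s)=(-1)^{\sigma+\beta_{Y_0}+\beta_{Y_1}}\varepsilon(s)$ and
\[\Theta_W(\hat f)=i^{\sigma}\rho_{Y_1}(S)\,\Theta_W(f)\,\rho_{Y_0}(S)^{-1}.\]
\end{lemma}
\begin{proof}
Close up $W$ to $X=X_0\cup W\cup X_1$, using simply connected fillings of $Y_0$ and $-Y_1$ with marked lattices $\Lambda_0$ and $\Lambda_1$. Every $s$ extends over $X$. Conjugation multiplies the sign on $X$ by $(-1)^{\sigma(X)}$, and the sign on $X_i$ by $(-1)^{(w,w)}=(-1)^{\sigma(X_i)+\beta_{Y_i}}$. This gives the first formula.

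Let $\Lambda$ be the unimodular lattice $H^2(X)/\mathrm{torsion}$. Gluing spin$^c$ structures gives
\[\pm|\operatorname{Tors}H^2(X)|\;\theta_\Lambda(f_0\otimes f\otimes f_1)=\bigl\langle\theta_{\Lambda_1}(f_1),\Theta_W(f)\theta_{\Lambda_0}(f_0)\bigr\rangle.\]
Now apply \eqref{eq:poisson} to the three lattices, and use that the vectors $\theta_{\Lambda_i}(f_i)$ span.
\end{proof}

Put $\V_W=\mathcal Hom(\V_{Y_0},\V_{Y_1})\otimes\omega^{k(W)}$, and define
\[a_s=\varepsilon(s)\,\Delta^{\sigma/8}q^{-c_1(s)^2/8}\,u^{k(W)}I_s.\]
The exponents of $q$ in $a_s$ are congruent to $\delta(s_1)-\delta(s_0)$, so $a_s\in(\V_W)_K$. By Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:conja}
\iota a_s\iota=(-1)^{b^+}a_{\bar s}.
\end{equation}

\begin{prop}\label{prop:theta}
If $b^+=0$, then $\Theta_W:=\sum_sa_s$ is a section of $\V_W$ over $\M$.
\end{prop}
\begin{proof}
The Gaussian $f_\tau(x)=q^{(x,x)/2}$ satisfies $\hat f_\tau=(-i\tau)^{-b^-/2}f_{-1/\tau}$. By Lemma~\ref{lem:fourier}, $\Delta^{\sigma/8}\Theta_W(f_\tau)$ transforms under $S$ with weight $-b^-$. The law for $T$ holds term by term. Corollary~\ref{cor:integral} applies.
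\end{proof}

\subsection{Mock modular forms in rank one}
Let $N>0$ be even. The lattice $\langle N\rangle$, marked by $0$, has theta functions $\theta_l=\sum_{r\equiv l}q^{r^2/2N}\zeta^r$ for $l\in\Z/N$. Put $E(t)=2\int_0^te^{-\pi x^2}dx$, and
\begin{align*}
A(z)&=\sum_{n\in\Z}\frac{q^{Nn^2/2}\zeta^{Nn}}{1-q^n\zeta},\\
C_l&=\sum_{\lambda\equiv l\ (N)}\Bigl(\sgn(\lambda+\tfrac12)-E\bigl(\lambda\sqrt{2y/N}\bigr)\Bigr)q^{-\lambda^2/2N}.
\end{align*}
Zwegers \cite[Chapter 3]{Zw} proves that $A-\frac12\sum_lC_l\theta_l$ transforms as a Jacobi form of weight $1$ and index $N/2$. We need an integral refinement of this. Let $\V_{-N}$ be the bundle attached to $\langle-N\rangle$. Then $\V_{-N}\otimes\omega^2=\pi_*\mathcal O(Ne)\otimes\omega^{N+1}$.

\begin{lemma}\label{lem:rankone}
There is a convergent series $(m_l)\in\A(\V_{-N}\otimes\omega^2)$ such that $(m_l-\frac12\Delta^{1/8}C_l)_l$ transforms as a modular form of weight $2$.
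\end{lemma}
\begin{proof}
Let $\mathsf x=\zeta(1-\zeta)^{-2}+O(q)$ and $\mathsf y=\zeta^2(1-\zeta)^{-3}+O(q)$ be the Weierstrass coordinates on the Tate curve. The functions $\mathsf x+\frac1{12}$ and $\mathsf y+\frac12\mathsf x$ are multiples of $\wp$ and $\wp'$. They are defined on the universal curve over $\Q$, with weights $2$ and $3$. Put
\[g_0=\vartheta^N\mathsf x^{N/2-1}\mathsf y,\qquad g=\vartheta^N(\mathsf x+\tfrac1{12})^{N/2-1}(\mathsf y+\tfrac12\mathsf x).\]
The functions $A$, $g_0$ and $g$ satisfy \eqref{eq:elliptic}. Their only poles are simple ones at the lattice points, with equal residues. We may therefore define $m_l$ by
\[A-g=\sum_lm_l\,\Delta^{-1/8}\theta_l.\]
Since $g$ has weight $1$, the transformation law follows from Zwegers' theorem.

Write $\V=\V_{-N}\otimes\omega^2$. The function $A-g_0$ has an expansion in $\Z[\zeta^{\pm1}][[q]]$, so it lies in $\V_K$ by Proposition~\ref{prop:bundle}. Next, consider the exact sequence of vector bundles given by the residue,
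\[0\to\V\to\pi_*\mathcal O((N+1)e)\otimes\omega^{N+1}\to\mathcal O_\M\to0.\]
Here $g$ is a section of the middle term over $\M_\Q$, and $g_0$ is a section over $K$. They have the same image $\pm1$. Hence $g$ modulo $\Z$ is a section of $\V\otimes\Q/\Z$, with expansion $g-g_0$. So $g-g_0$, and with it $A-g$, lies in $\A(\V)$.
\end{proof}

\subsection{Cobordisms with $b^+=1$}
Fix a component of the cone of classes of positive square in $H^2(W;\R)$, and call it the \emph{forward cone}. A \emph{polarization} is a class $h\in2H^2(W,\partial W;\Z)$ in this cone. Put
\[N=h\cdot h,\qquad\lambda(s)=\tfrac12c_1(s)\cdot h\in\Z,\qquad\kappa_h(s)=\sgn(\lambda(s)+\tfrac12),\]
and
\[C_h=\sum_s\Bigl(\kappa_h(s)-E\bigl(\lambda(s)\sqrt{2y/N}\bigr)\Bigr)a_s.\]
This sum converges, since the bracket is bounded by $e^{-2\pi y\lambda(s)^2/N}$.

\begin{lemma}\label{lem:wedge}
Let $h'$ be a real class in the forward cone, and let $c\in\R$. On the set of $s$ with $\kappa_h(s)\neq\sgn(c_1(s)\cdot h'-c)$, the number $-c_1(s)^2$ is bounded below by a positive definite form in $c_1(s)$ minus a constant.
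\end{lemma}
\begin{proof}
For such $s$, the product of $c_1(s)$ with some class $h''$ on the segment from $h$ to $h'$ is bounded independently of $s$. The forms $-x\cdot x+2(x\cdot h'')^2/(h''\cdot h'')$ are uniformly positive definite along the segment.
\end{proof}

\begin{prop}\label{prop:mock}
For every polarization $h$ there is a convergent series $M_h\in\A(\V_W)$ such that $M_h-\frac12C_h$ transforms as a modular form of weight $k(W)$. Any such series satisfy
\begin{gather}
M_h-M_{h'}-\tfrac12\sum_s\bigl(\kappa_h(s)-\kappa_{h'}(s)\bigr)a_s\in H^0(\M;\V_W)_\Q,\label{eq:mockwall}\\
M_h-\iota M_h\iota=\sum_{\lambda(s)=0}a_s.\label{eq:mockconj}
\end{gather}
\end{prop}
\begin{proof}
For a Schwartz function $f$ on $h^\perp$, put $\Theta_l(f)=\sum_{\lambda(s)=l}\varepsilon(s)f(\frac12c_1(s)^\perp)I_s$. Translating $s$ by $h$ adds $N$ to $\lambda(s)$ and changes nothing else in this sum. So $\Theta_l$ depends only on $l$ modulo $N$, and for $f'$ on $\R h$,
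\[\Theta_W(f'\otimes f)=\sum_{l\in\Z/N}\theta_{\langle-N\rangle}(f')_l\;\Theta_l(f).\]
By \eqref{eq:poisson} and Lemma~\ref{lem:fourier}, the family $(\Theta_l)$ obeys the Fourier law of that lemma, with source $\C[\Z/N]\otimes\C[D_{Y_0}]$ and with $i^{-b^-}$ in place of $i^\sigma$. As in Proposition~\ref{prop:theta}, inserting the Gaussian and multiplying by $\Delta^{-b^-/8}$ gives a bundle map
\[\V_{-N}\otimes\omega^2\to\V_W.\]
It sends $(\Delta^{1/8}C_l)_l$ to $C_h$. We define $M_h$ as the image of the series $(m_l)$ of Lemma~\ref{lem:rankone}.

For \eqref{eq:mockwall} we follow \cite[Chapter 2]{Zw}. By Lemma~\ref{lem:wedge}, the expression is a convergent series in $(\V_W)_K\otimes\Q$, so it suffices to check its transformation law. Join the rays of $h'$ and $h$ by a path $h_t$ of forward classes of square $1$. After subtracting $(M_h-\frac12C_h)-(M_{h'}-\frac12C_{h'})$, we are left with
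\[-\tfrac12\Delta^{\sigma/8}\int_0^1\Theta_W(f_{t,\tau})\,dt,\qquad
f_{t,\tau}(x)=q^{(x,x)/2}\frac{d}{dt}E\bigl(\sqrt{2y}\,x\cdot h_t\bigr).\]
Let $x_+$ be the projection of $x$ to $h_t^\perp$. Since $\dot h_t\perp h_t$,
\[f_{t,\tau}(x)=2\sqrt{2y}\,(x_+\cdot\dot h_t)\exp\bigl(\pi i\tau(x_+,x_+)-\pi i\bar\tau(x\cdot h_t)^2\bigr).\]
A Gaussian integral gives $\hat f_{t,\tau}=-i(-i\tau)^{-(b^-+1)/2}f_{t,-1/\tau}$. By Lemma~\ref{lem:fourier}, $\Delta^{\sigma/8}\Theta_W(f_{t,\tau})$ has weight $2-b^-=k(W)$, as required.

Finally, $M_h-\frac12C_h$ is invariant under $-1\in\mathrm{SL}_2(\Z)$. By \eqref{eq:conja}, $C_h-\iota C_h\iota=\sum_s(\kappa_h(s)+\kappa_h(\bar s))a_s$. This gives \eqref{eq:mockconj}.
\end{proof}

\section{Monopole Floer homology at the cusp}\label{sec:floer}

\subsection{Cobordism maps}
We recall the following from \cite[Sections 3 and 25--28]{KM}, with integer coefficients. There is an exact triangle of $\Z[U]$-modules
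\[\HMb(Y)\xrightarrow{i}\HMt(Y)\xrightarrow{j}\HMf(Y)\xrightarrow{p}\HMb(Y),\]
which splits over spin$^c$ structures. The module $\HMf(Y)$ is finitely generated, and the grading of $\HMt(Y)$ is bounded below. For $S^3$, the map $p$ is the inclusion $\Z[U]\subset\Z[U^{\pm1}]$. We shift the absolute rational grading so that $p(1)\in\HMb(S^3)$ has degree $0$.

After choosing a homology orientation of $W$, each $s$ induces $U$-linear maps $\HM(W,s)$ on the three modules, of degree $\frac14(c_1(s)^2-\sigma)-b^+$. They are functorial and commute with $i$ and $j$. If $b^+=0$ they commute with $p$. If $b^+>0$, then $\HMb(W,s)=0$.

If $b^+\geq2$, there are also $U$-linear maps $\HMa(W,s)\colon\HMf(Y_0)\to\HMt(Y_1)$, which vanish for almost all $s$. Omitting $s$ from the notation, they satisfy
\begin{equation}\label{eq:arrow}
j\circ\HMa(W)=\HMf(W),\qquad\HMa(W)\circ j=\HMt(W).
\end{equation}
Each of the composition laws
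\begin{equation}\label{eq:comp}
\HMa(W_2W_1)=\HMt(W_2)\HMa(W_1),\quad\HMa(W_2W_1)=\HMa(W_2)\HMf(W_1)
\end{equation}
holds whenever its right side is defined.

We also need the case $b^+=1$, and we need to know how signs depend on $s$. This is contained in the next proposition, which is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:floer}
For a suitable choice of the sign of $U$, the group $\HMb(Y,s)$ has a distinguished homogeneous $\Z$-basis which is permuted freely and transitively by the powers of $U$. Choose basis elements $\xi_s$ with $\deg\xi_{\bar s}=\deg\xi_s$. Then $-\frac12\deg\xi_s$ is a rational lift of $\delta(s)$, which we again call $\delta(s)$. For $s$ on $W$, put
\[n(s)=\tfrac18(c_1(s)^2-\sigma)+\delta(s_1)-\delta(s_0)\in\Z,\]
and let $\Phi_s$ be the $U$-linear map $\xi_{s_0}\mapsto U^{-n(s)}\xi_{s_1}$.
\begin{enumerate}
\item If $b^+=0$, then $\HMb(W,s)=\Phi_s$ for the canonical homology orientation.
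\item If $b^+=1$, a homology orientation determines a forward cone and $U$-linear maps $\HMa_\pm(W,s)$ with
\[\HMa_+(W,s)-\HMa_-(W,s)=i\,\Phi_s\,p.\]
They satisfy \eqref{eq:arrow} and \eqref{eq:comp}. When $b^+(W_2W_1)=1$, the forward cones correspond and the subscripts on the two sides of \eqref{eq:comp} agree. There are a real forward class $h'$ and $c\in\R$ such that the map with subscript $\sgn(c_1(s)\cdot h'-c)$ vanishes for almost all $s$.
\item Conjugation induces involutions $\gamma$ of the three modules which commute with $i,j,p$, anticommute with $U$, and send $\xi_s$ to $\xi_{\bar s}$. All the cobordism maps satisfy
\[\gamma\,\HM(W,s)\,\gamma=(-1)^{n(s)+b^+}\HM(W,\bar s),\]
where the subscripts $\pm$ are interchanged if present.
\end{enumerate}
\end{prop}

When $b^+=0$ we always use the canonical homology orientation.

\subsection{Passing from $U$ to $q$}
Regrade the three modules of $(Y,s)$ by integers, so that $\xi_s$, $i$ and $p$ have degree $0$ and $j$ has degree $-1$. Adjoin an invertible variable $u$ of degree $2$, and put
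\[q=uU.\]
Complete each degree by allowing infinite sums of terms whose Floer degrees tend to $-\infty$. Summing over $s$, we obtain graded $\Z[[q]][u^{\pm1}]$-modules $\bar H(Y)$, $\check H(Y)$ and $\hat H(Y)$, which form an exact triangle. Let $\iota$ act by $(-1)^{\beta_Y}\gamma$ on Floer homology and by $u\mapsto-u$. It commutes with $q$. By Proposition~\ref{prop:bundle}, the assignment $\xi_s\mapsto q^{\delta(s)}[s]$ gives an $\iota$-equivariant identification
\[\bar H_{2k}(Y)=(\V_Y\otimes\omega^k)_K.\]

For each of the four kinds of cobordism map, define
\[F_s=\varepsilon(s)\,P^{3\sigma}\,u^{k(W)-n(s)}\,\HM(W,s).\]
The maps $\bar F_s$, $\check F_s$ and $\hat F_s$ have degree $3b^+-2b^-$, and $\vec F_s$ has degree one more. The normalizing factor is multiplicative under composition, so functoriality, \eqref{eq:arrow} and \eqref{eq:comp} continue to hold.

\begin{lemma}\label{lem:normalized}
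If $b^+=0$, then $\bar F_s=a_s$. If $b^+=1$, then $\vec F_{s,+}-\vec F_{s,-}=i\,a_s\,p$. In all cases $\iota F_s\iota=F_{\bar s}$, with the subscripts $\pm$ interchanged if present.
\end{lemma}
\begin{proof}
Under our identification, $u^{-n(s)}\Phi_s=q^{(\sigma-c_1(s)^2)/8}I_s$. This gives the first two claims. In the last claim, Proposition~\ref{prop:floer}(3) contributes the sign $(-1)^{n(s)+b^+}$, the power of $u$ contributes $(-1)^{b^-+n(s)}$, and the definition of $\iota$ contributes $(-1)^{\beta_{Y_0}+\beta_{Y_1}}$. By Lemma~\ref{lem:fourier}, the product of these signs is $\varepsilon(\bar s)/\varepsilon(s)$.
\end{proof}

Let $\bar F$, $\check F$ and $\hat F$ be the sums over all $s$, and similarly $\vec F$ when $b^+\geq2$. For $b^+=1$ and a polarization $h$, put
\[\vec F_h=\sum_s\vec F_{s,\kappa_h(s)}.\]
When $b^+=0$, the sums converge because the Floer degrees of their terms tend to $-\infty$. When $b^+>0$, they are finite. For $\vec F_h$ this follows from Proposition~\ref{prop:floer}(2) and Lemma~\ref{lem:wedge}, since $ia_sp=0$ once $-c_1(s)^2$ is large. For $\check F$ and $\hat F$ it then follows from \eqref{eq:arrow}.

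\section{Invariants of 3- and 4-manifolds}\label{sec:functor}

\subsection{Invariants of $3$-manifolds}

\begin{construction}
In even degrees, put
\[\ZZ_{2k}(Y)=\bigl\{(v,x)\in H^0(\M;\V_Y\otimes\omega^k)\times\hat H_{2k}(Y)^\iota : v=px\bigr\}.\]
In odd degrees, put
\begin{align*}
B_k(Y)&=\bigl(\A(\V_Y\otimes\omega^k)\oplus\check H_{2k}(Y)\bigr)\big/\{(a,ia):a\in\bar H_{2k}(Y)\},\\
\ZZ_{2k-1}(Y)&=B_k(Y)^\iota\big/H^0(\M;\V_Y\otimes\omega^k)_\Q.
\end{align*}
We write $[m,x]$ for the class of a pair. Its invariance in $B_k(Y)$ means that
\begin{equation}\label{eq:invariant}
(1-\iota)x=i\bigl((1-\iota)m\bigr).
\end{equation}
\end{construction}

For $Y=S^3$ we have $B_k=\A(\omega^k)/\Z[[q]]u^k$. Thus $\ZZ(S^3)=R$ by Lemma~\ref{lem:H1}.

Even elements of $R$ act on $\ZZ(Y)$ through their $q$-expansions. An odd element, represented by $m\in\A(\omega^k)$, acts by $(v,x)\mapsto[mv,0]$ in even degrees and by zero in odd degrees. This is well defined, because $i(av)=ip(ax)=0$ for $a\in\Z[[q]]u^k$. It makes $\ZZ(Y)$ an $R$-module.

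\subsection{Maps induced by cobordisms}

\begin{construction}\label{constr:maps}
If $b^+$ is even, define $\ZZ(W)$ by
\[(v,x)\mapsto(\bar Fv,\hat Fx),\qquad[m,x]\mapsto[\bar Fm,\check Fx].\]
If $b^+$ is odd, define it by
\[(v,x)\mapsto[Mv,\vec Fx],\qquad[m,x]\mapsto(0,j\check Fx).\]
Here $M=0$ if $b^+\geq3$. If $b^+=1$, we choose a polarization $h$ and take $M=M_h$ and $\vec F=\vec F_h$.
\end{construction}

\begin{prop}
These formulas define an $R$-linear map of degree $3b^+-2b^-$. It is independent of $h$ and $M_h$. Changing $\varepsilon$ or the homology orientation changes it by an overall sign.
\end{prop}
\begin{proof}
Suppose that $b^+$ is even. Then $\bar F$ is $\Theta_W$ or $0$, so it is a bundle map by Proposition~\ref{prop:theta}. The maps $\bar F,\check F,\hat F$ commute with $i$, $p$ and $\iota$. Hence both formulas are well defined.

Suppose that $b^+$ is odd. Then $\check Fi=0$. So $j\check Fx$ depends only on $[m,x]$, and it is invariant by \eqref{eq:invariant}. It is killed by $p$. If $b^+\geq3$, then $\vec F$ commutes with $\iota$, and the first formula is also well defined.

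Now let $b^+=1$, and let $(v,x)$ be an even element. We have $M_hv\in\A$ because $v$ is a global section. Lemma~\ref{lem:normalized} and \eqref{eq:mockconj} give
\[(1-\iota)\vec F_hx=i\sum_{\lambda(s)=0}a_s\,px=i\bigl((1-\iota)M_hv\bigr),\]
which is \eqref{eq:invariant}. For a second polarization $h'$, put $a=\frac12\sum_s(\kappa_h(s)-\kappa_{h'}(s))a_sv$. By Lemma~\ref{lem:normalized} and \eqref{eq:mockwall},
\[(M_hv,\vec F_hx)-(M_{h'}v,\vec F_{h'}x)=(a,ia)+(\text{a rational modular form},0).\]
The right side is zero in $\ZZ(Y_1)$. Taking $h'=h$ shows that the choice of $M_h$ is also irrelevant.

Linearity over the even part of $R$ is clear, and so is linearity over the odd part when $b^+=0$. If $b^+>0$ and $r\in R$ is odd, the formulas show that both $r\circ\ZZ(W)$ and $\ZZ(W)\circ r$ vanish.

The statement about signs is immediate, except for a change of homology orientation when $b^+=1$. That change reverses the forward cone. Using the polarization $-h$ then replaces $(M_h,\vec F_h)$ by $(-\iota M_h\iota,-\iota\vec F_h\iota)$. By invariance, this pair defines $-\ZZ(W)$.
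\end{proof}

\subsection{Functoriality}

\begin{thm}\label{thm:functor}
The identity cobordism induces the identity, and
\[\ZZ(W_2W_1)=\pm\ZZ(W_2)\ZZ(W_1).\]
\end{thm}
\begin{proof}
For the identity cobordism, take $\varepsilon=1$. Then $\bar F$, $\check F$ and $\hat F$ are identities. For $W=W_2W_1$, use the product signs and the composite homology orientation. We distinguish cases according to the parities of $b^+_i=b^+(W_i)$.

\emph{Both are even.} The claim is the functoriality of $\bar F$, $\check F$ and $\hat F$.

\emph{Both are odd.} Then $\bar F=0$. By \eqref{eq:arrow}, the composite is given by
\begin{align*}
(v,x)&\mapsto(0,j\check F_2\vec F_1x)=(0,\hat F_2\hat F_1x),\\
[m,x]&\mapsto[0,\vec F_2j\check F_1x]=[0,\check F_2\check F_1x].
\end{align*}
This is $\ZZ(W)$.

\emph{Exactly one is odd.} On odd elements, the composite is $[m,x]\mapsto(0,j\check F_2\check F_1x)$ in either order, since $\hat F_2j=j\check F_2$. An even element $(v,x)$ is sent to
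\[[\bar F_2M_1v,\ \check F_2\vec F_1x]\qquad\text{or}\qquad[M_2\bar F_1v,\ \vec F_2\hat F_1x].\]
If $b^+(W)\geq3$, the first entry vanishes and the second is $\vec Fx$ by \eqref{eq:comp}.

The remaining case is $b^+(W)=1$. Suppose that $b_1^+=1$ and $b_2^+=0$; the other order is symmetric. A polarization $h$ of $W_1$ extends by zero to a polarization of $W$, and $\lambda(s)$ depends only on $s|_{W_1}$. Hence $\check F_2\vec F_{1,h}=\vec F_h$ by \eqref{eq:comp}. For the same reason, the series $C_h$ of $W$ is $\Theta_{W_2}$ times that of $W_1$. So $\Theta_{W_2}M_1$ is a valid choice of $M_h$ for $W$, and with this choice the two maps agree.
\end{proof}

In particular, cylinders give isomorphisms between the modules defined by different spin structures on $Y$ or different choices of the $\xi_s$. Fixing these choices for each $Y$, we obtain a functor on $\mathrm{Cob}_\Q$.

For a closed manifold $X$ with $b_1=0$, remove two balls and let $\ZZ(X)$ be the image of $1\in R$. Connected sum corresponds to composition, so $R$-linearity gives $\ZZ(X\#X')=\pm\ZZ(X)\ZZ(X')$. This proves Theorem~\ref{thmA}(1).

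\begin{remark}
Suppose that $X$ has a handle decomposition without $1$- and $3$-handles. After handle slides, all leading principal minors of the linking matrix are nonzero, so every intermediate level is a rational homology sphere. Thus $\ZZ(X)$ is a composite of maps of single $2$-handles, each of which has $b^+\leq1$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A module associated to a $3$-manifold}
Let $Y$ be the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$ plumbing. Then $\V_Y$ is trivial. Positive scalar curvature implies that $p$ is injective, and the value of the Fr\o yshov invariant shows that its image is $q^{-1}\Z[[q]][u^{\pm1}]$; see \cite{Fr} and \cite[Sections 36 and 39]{KM}. Multiplication by $\Delta$ therefore gives $\ZZ_n(Y)\cong R_{n+24}$. The plumbing has $\Theta_W=c_4/\Delta$, so its invariant corresponds to $c_4\in R_8$. In contrast, $\ZZ^{\TMF}$ assigns $\TMF$ to every integral homology sphere.

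\subsection{Torsion classes}
We have $\ZZ(\overline{\CP}{}^2)\in R_{-2}=0$. The next two examples complete the proof of Theorem~\ref{thmA}(3).

\begin{example}\label{ex:spin}
Let $X$ be simply connected and spin, with $b^+=1$. Take $\varepsilon=1$. The weight $k=2-b^-$ is odd, so $\iota=-1$, and \eqref{eq:mockconj} gives
\[M_h=\tfrac12\Delta^{\sigma/8}\sum_{x\cdot h=0}q^{-x\cdot x/2}\,u^k=\bigl(\tfrac12q^{\sigma/8}+\cdots\bigr)u^k,\]
where $x$ runs over $H^2(X;\Z)$. This series is not integral, and there are no modular forms of odd weight over $\Q$. So $\ZZ(X)$ has nonzero image in $H^1(\M;\omega^k)$. In particular, $\ZZ(S^2\times S^2)$ is the nonzero element $\eta$ of $R_1$.
\end{example}

\begin{example}
For $\CP^2$, let $h$ be twice a generator, so that $N=4$. Then $M_h=\pm(m_1-m_{-1})$ in the notation of Lemma~\ref{lem:rankone}. At $q=0$,
\[A-g=\frac1{1-\zeta}-\frac{(1+\zeta)(1+10\zeta+\zeta^2)}{24\zeta(1-\zeta)}=\frac{\zeta+12-\zeta^{-1}}{24}.\]
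Hence $M_h$ has constant term $\pm\frac1{12}$. Modular forms of weight $2$ have constant term zero, so the constant term defines a homomorphism $R_3\to\Q/\Z$. It follows that $\ZZ(\CP^2)$ generates $R_3\cong\Z/12$.
\end{example}

\begin{remark}
The existence of $\ZZ(X)$ already restricts the intersection form of a smooth, simply connected spin manifold. If $b^+=0$, the series $\Theta_W=(q^{\sigma/8}+\cdots)u^{-b^-}$ must be regular at the cusp. If $b^+=1$, Example~\ref{ex:spin} and \eqref{eq:invariant} show that the principal part of $2M_h=(q^{\sigma/8}+\cdots)u^k$ must be even. In both cases $\sigma=0$. These are theorems of Donaldson \cite{Don}, here in the form of regularity at the cusp.
\end{remark}

\subsection{Exotic K3 surfaces}
Let $X$ be closed, with $b_1=0$ and $b^+\geq2$. If $b^+$ is even, then $\ZZ(X)=0$, since $j=0$ for $S^3$. Suppose that $b^+$ is odd, and let $2d(s)$ be the dimension of the Seiberg--Witten moduli space. By \cite[Section 27.4]{KM}, the map $\HMa(W,s)$ sends $1$ to $\SW(X,s)U^{-1-d(s)}$, where the invariant is defined using the class $U$. Writing $3b^+-2b^-=2k-1$, we find that $\ZZ(X)\in H^1(\Mb;\omega^k)$ is the class of the series
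\begin{equation}\label{eq:SW}
\pm P^{3\sigma}\sum_s\varepsilon(s)\SW(X,s)\,q^{-1-d(s)}u^k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}(4)]
For odd $p$, the surface $E(2)_p$ is spin and homeomorphic to $K3=E(2)_1$. It has exactly $p$ basic classes, each with $d(s)=0$ and $\SW=1$ for a suitable homology orientation; see \cite{FS} and \cite[Section 3.3]{GS}. Since $(b^+,b^-)=(3,19)$, we have $k=-14$. By \eqref{eq:SW},
\[\ZZ(E(2)_p)=\pm p\,[q^{-1}u^{-14}].\]
By Lemma~\ref{lem:H1}, after inverting $6$ the group $R_{-29}$ is the quotient of $K$ by $\Z[[q]]$ and the integral modular forms of weight $-14$. These forms are the multiples of $c_4c_6\Delta^{-2}=q^{-2}+\cdots$ by integral polynomials in the $j$-invariant. The quotient is therefore freely generated by $q^{-1}$.
\end{proof}

\begin{remark}\label{rem:two}
The Tate curve exhibits $\Tmf$ as the pullback of $\TMF$ and $KO[[q]]$ over $KO((q))$ \cite{HL}. Both $\pi_{-29}KO[[q]]$ and $\pi_{-29}\TMF$ vanish; for the latter see \cite[Section 6]{LS}. So every class in $\pi_{-29}\Tmf$ comes from $\pi_{-28}KO((q))$, whose image under complexification is $2Ku^{-14}$. The image of $\pi_{-29}\Tmf$ in $R$ is thus generated by $2\ZZ(K3)$.
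\end{remark}

\section{Relation to the TMF-valued invariants}\label{sec:comparison}

\begin{prop}\label{prop:localize}
Forgetting the Floer component gives an isomorphism
\[\ZZ(Y)[\Delta^{-1}]\cong H^0(\M;\V_Y\otimes\omega^*)\oplus H^1(\M;\V_Y\otimes\omega^*).\]
If $6$ is also inverted, $\ZZ(W)$ becomes $\Theta_W$ for $b^+=0$, and zero for $b^+>0$.
\end{prop}
\begin{proof}
Every element of $\check H(Y)$, and hence of $\ker p$, is killed by a power of $q$, and so by a power of $\Delta$. This gives injectivity. For the same reason, a global section lifts to an invariant element of $\hat H(Y)$ after multiplication by a power of $\Delta$. Likewise, $(\Delta^nm,0)$ satisfies \eqref{eq:invariant} for any $m\in\A$ and large $n$. This gives surjectivity. The last statement follows from Construction~\ref{constr:maps}, since $H^1$ vanishes after inverting $6$.
\end{proof}

We recall \cite[Constructions 7.1 and 7.7]{GKMP}. Let $X$ be a simply connected filling of $Y$, with lattice $\Lambda$ as in Section~\ref{sec:theta}. Let $L^\Lambda$ be the global sections of the derived Looijenga line bundle. Then
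\[\ZZ^{\TMF}(Y)=(L^\Lambda)^\vee[3b^+(X)-2b^-(X)].\]
For fillings with $X_1=X_0\cup W$, the map $\ZZ^{\TMF}(W)$ is a shift of the dual of the restriction $L^{\Lambda_1}\to L^{\Lambda_0}$. The derived bundles are provided by \cite[Theorem 4.5]{GKMP}, whose full proof is deferred there. They enter this paper only in the present comparison, and we use only that their homotopy sheaves are $\LL_\Lambda\otimes\omega^k$ in degree $2k$ and zero in odd degrees.

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Invert $6$. By Mumford's index theorem \cite[Section 16]{Mum}, the direct images of $\LL_\Lambda$ vanish except in degree $b^+(X)$, where they form a vector bundle. So $\pi_*L^\Lambda$ is a finitely generated projective $\pi_*\TMF$-module, concentrated in descent filtration $b^+(X)$. In particular, dualizing commutes with taking homotopy groups.

If $b^+(W)>0$, restriction vanishes on homotopy groups, because it cannot lower the filtration. If $b^+(W)=0$, it is given by restriction on the nonzero direct image.

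We next reduce to definite lattices. By the K\"unneth formula, adding or removing a common summand $\langle\pm1\rangle$ changes the modules and the map only by a shift. This shift is absorbed by the normalization of $\ZZ^{\TMF}$ \cite[Lemma 5.7]{GKMP}. Suppose that $v\in\Lambda_0$ has square $-N<0$. Writing $N-1$ as a sum of four squares gives a vector of square $-1$ in $\Lambda_0\oplus\langle1\rangle^4$. It splits off from this lattice and from $\Lambda_1\oplus\langle1\rangle^4$. Repeating this, we make $\Lambda_0$ positive definite without changing the discriminant forms. If $b^+(W)=0$, then $\Lambda_1$ becomes positive definite at the same time. Otherwise both maps are zero, and we treat $\Lambda_1$ separately.

For a positive definite lattice of rank $n$, Proposition~\ref{prop:bundle} gives
\[\pi_{2k}\bigl((L^\Lambda)^\vee[-2n]\bigr)=H^0(\M;\V_Y\otimes\omega^k).\]
By Proposition~\ref{prop:localize}, this identifies the modules.

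It remains to identify the map when $b^+(W)=0$. Gluing spin$^c$ structures gives
\[\theta_{\Lambda_1}(f_0\otimes f)=\pm\Theta_W(f)\,\theta_{\Lambda_0}(f_0).\]
This identity survives adding or removing a common summand $\langle\pm1\rangle$, which contributes the same scalar factor to both sides, up to sign. For positive definite lattices we insert Gaussians. The identity then says that restriction, written in the bases $\Delta^{-n/8}\theta_\mu$, is the transpose of $\pm\Theta_W$. Here the analytic and algebraic identifications of the restricted line bundle with $\LL_{\Lambda_0}$ differ by a constant. That constant is $\pm1$, since the trivializations over $\Z[\Lambda_i^*]((q))$ in the proof of Proposition~\ref{prop:bundle} are integral. So the dual of restriction is $\pm\Theta_W$, as required.
\end{proof}

\appendix

\section{Chambers and signs in monopole Floer homology}\label{app}

This appendix proves Proposition~\ref{prop:floer}. All the analysis is taken from \cite{KM}. The maps $\HMa_\pm$ and gluing formulas for them also appear in \cite{Lin}. Our task is to keep track of reducible solutions and orientations.

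\subsection{Reducible solutions}
Since $b_1(Y)=0$, we may use admissible perturbations on the ends which vanish at reducible configurations. For each spin$^c$ structure on $Y$ there is then one reducible critical point before blowing up. The complex $\bar C$ has one generator for each eigenvalue of the perturbed Dirac operator, and its differential is zero. By the index theorem, the degrees of the generators form the coset $-2\delta(s)+2\Z$.

Attach cylindrical ends to $W$, and perturb the curvature equation by a compactly supported $2$-form $\varpi$, as in \cite[Section 27]{KM}. The equation for a reducible solution is linear. With $\varpi$ suitably normalized, it is solvable exactly when
\[o(s)=(c_1(s)-\varpi)^+\in\mathcal H^+\]
vanishes, where the projection is to the $L^2$ harmonic self-dual forms. The solution is then unique up to gauge, because $b_1(W)=0$.

Moduli spaces are oriented by deforming the linearized operator to one at a reducible configuration \cite[Sections 20 and 25.2]{KM}. There it splits into a real operator and a complex Dirac operator. The real operator is independent of $s$. Apart from the constant gauge transformations, which contribute as they do on a cylinder, it has no kernel and has cokernel $\mathcal H^+$. It is oriented by the homology orientation, and the Dirac operator has its complex orientation.

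\begin{proof}[Proof of Proposition~\ref{prop:floer}(1)]
On a cylinder, this rule orients the boundary-stable generators of $\bar C$. The map $U$ takes each of them to the next, with a universal sign which we absorb into $U$. Applying powers of $U$ to them defines the distinguished basis.

If $b^+=0$, the zero-dimensional reducible moduli space between two such generators is a single point, namely the projectivization of a one-dimensional space of harmonic spinors \cite[Section 39.1]{KM}. It carries the complex orientation. So its sign is the same as on a cylinder, which is $+1$. By $U$-linearity and the degree formula, $\HMb(W,s)=\Phi_s$.
\end{proof}

\subsection{Chambers}
In the notation of \cite[Section 25.3]{KM}, put
\[\vec m=\begin{pmatrix}m^o_o&m^u_o\\ m^o_s&m^u_s\end{pmatrix}\colon\ \hat C=C^o\oplus C^u\longrightarrow\check C=C^o\oplus C^s.\]
The four identities of \cite[Section 25.3]{KM} that count the ends of one-dimensional irreducible moduli spaces are the entries of the equation
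\begin{equation}\label{eq:chain}
\check\partial\vec m\pm\vec m\hat\partial=\pm\,i\,\bar m\,p.
\end{equation}
For a path of metrics and perturbations, the parametrized moduli spaces define $\vec m_{[0,1]}$ and $\bar m_{[0,1]}$. The same count, now including the two ends of the path, gives
\begin{equation}\label{eq:path}
\vec m_1-\vec m_0=\pm\check\partial\vec m_{[0,1]}\pm\vec m_{[0,1]}\hat\partial\pm i\,\bar m_{[0,1]}\,p.
\end{equation}
The signs depend only on mod $2$ gradings, and not on $s$.

\begin{proof}[Proof of Proposition~\ref{prop:floer}(2)]
A choice of forward cone orients the line $\mathcal H^+$. If $\pm o(s)>0$, there are no reducibles, so $\vec m$ is a chain map by \eqref{eq:chain}. We define $\HMa_\pm(W,s)$ as the induced map. The data with a given sign of $o(s)$ form a connected set, so the map is well defined by \eqref{eq:path}.

The proofs of $U$-linearity, \eqref{eq:arrow} and \eqref{eq:comp} in \cite[Section 27.3]{KM} use the hypothesis $b^+\geq2$ only to avoid reducibles along paths of data. For the first two, we can stay within a chamber. For \eqref{eq:comp}, the path stretches the neck along a rational homology sphere. As the neck grows, the obstruction $o(s)$ of $W_2W_1$ converges to the pair of obstructions of the two pieces. If one of these is nonzero, there are no reducibles for all sufficiently long necks, and we start the path there. When $b^+(W_2W_1)=1$, this convergence also matches the chambers.

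Now fix the metric and vary $\varpi$ so that $o(s)$ crosses zero once, transversely and in the positive direction. Exactly one reducible connection occurs. The zero-dimensional spaces counted by $\bar m_{[0,1]}$ are the same projectivized lines as in part (1). The parameter direction maps isomorphically to $\mathcal H^+$, and the remaining operator is complex linear. Hence $\bar m_{[0,1]}$ induces $\pm\Phi_s$, with a sign that depends only on whether the forward cone agrees with the homology orientation. By \eqref{eq:path}, $\HMa_+-\HMa_-=\pm i\Phi_sp$, with a sign independent of $s$. We choose the forward cone that makes this sign positive. This rule is compatible with composition, by \eqref{eq:comp} and part (1).

Finally, a generic choice of data has $o(s)\neq0$ for all $s$ at once. The sign of $o(s)$ is then $\sgn(c_1(s)\cdot h'-c)$, where $h'$ spans $\mathcal H^+$. By the finiteness result of \cite[Section 25.3]{KM}, each generator of $\HMf(Y_0)$ has nonzero image for only finitely many $s$. Since this module is finitely generated, almost all the maps vanish.
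\end{proof}

\subsection{Conjugation}

\begin{proof}[Proof of Proposition~\ref{prop:floer}(3)]
Conjugation identifies the moduli spaces for $s$ with those for $\bar s$ and the conjugate perturbation. It reverses the circle action, so it changes the sign of $U$. It also changes the sign of $o(s)$.

Replacing $\xi_s$ by $U\xi_s$ changes the signs of both $\gamma$ and $(-1)^{n(s)}$. We may therefore assume that the $\xi_s$ are boundary-stable. Describe the orientations of each critical point by means of the determinant line on a cylinder joining it to $\xi_s$, and let conjugation act on these lines. This action is compatible with gluing. It thus defines chain isomorphisms which commute with $i,j,p$ and send $\xi_s$ to $\xi_{\bar s}$. Composing with the continuation map back to the original perturbation gives $\gamma$. The continuation map preserves the distinguished basis, by part (1).

The sign with which $\gamma$ commutes with a cobordism map is the sign by which conjugation acts on the orientation of the determinant line on $W$, with limits $\xi_{s_0}$ and $\xi_{s_1}$. We compute it at a reducible configuration. Conjugation acts by $-1$ on $\mathcal H^+$, and antilinearly on the Dirac operator, whose complex index exceeds that on a cylinder with equal limits by $n(s)$. On such a cylinder the sign is $+1$. On $W$ it is therefore $(-1)^{b^++n(s)}$.
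\end{proof}

\end{document}
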